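\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\N}{\mathbb N}
\newcommand{\UU}{\mathrm U}
\newcommand{\cU}{\mathcal U}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Obstructions to classification by groups of finite type]{Obstructions to classification by unitary groups of finite von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Polish group is of finite type if it embeds in the unitary group of a II$_1$ factor. Such groups admit two-sided invariant metrics (TSI). We construct a Borel orbit equivalence relation of a TSI group which no group of finite type classifies. We also construct one of a group of finite type which the unitary group of the hyperfinite factor $R$ does not classify. The obstruction is a partial converse to the Mackey--Hjorth theorem, obtained by the method behind the unbalancedness theorem of Allison and Panagiotopoulos.

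Along the way we show that not every TSI Polish group is a quotient of a group of finite type. We also show that if $\UU(M\bar\otimes R)$ is a quotient of a closed subgroup of $\UU(N)$, for II$_1$ factors $M$ and $N$, then $M$ or its opposite embeds in a corner of $N$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Classification up to unitary conjugacy}
Many classification problems in ergodic theory and operator algebras ask when two objects are conjugate by a unitary of a finite von Neumann algebra. For instance, one may wish to classify:
\begin{enumerate}
\item the subalgebras, or the automorphisms, of a II$_1$ factor up to unitary conjugacy;
\item measure-preserving transformations up to conjugacy by the full group of a countable probability measure-preserving equivalence relation;
\item measurable cocycles with values in a compact or countable group, up to cohomology.
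\end{enumerate}
In each case the acting group is of {\bf finite type} in the sense of Popa \cite{Po}: it is a closed subgroup of the unitary group $\UU(N)$ of a II$_1$ factor $N$ with separable predual. The trace gives such a group a compatible two-sided invariant metric, so it is {\bf TSI}.

Not every TSI Polish group is of finite type, even among unitarily representable groups \cite{AM,AMTT}. However, a failure of embeddability says little about classification; compare \cite{DLP}. The Banach space $c_0$, for example, is not of finite type, but it is a quotient of $\ell_1$, which is. In this paper we find obstructions which survive the passage to quotients, and even to Borel reductions.

\subsection{Classification problems}
An equivalence relation $E$ on a Polish space $X$ is {\bf classifiable by} a Polish group $H$ if there are a Polish $H$-space $Y$ and a Borel map $f\colon X\to Y$ with
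\[x\,E\,x'\iff Hf(x)=Hf(x').\]
Such an $f$ is called a {\bf reduction}. A topological group $H$ {\bf involves} a Polish group $G$ if there is a continuous homomorphism from a closed Polish subgroup of $H$ onto $G$. This homomorphism is then automatically open. By the Mackey--Hjorth theorem, if a Polish group $H$ involves $G$, then $H$ classifies everything that $G$ does; see \cite{BK}.

Kechris asked whether $\UU(\ell^2)$ involves all Polish groups. Gao and Pestov \cite{GP} showed that it involves the abelian ones, and in fact that $\ell_1$ already does. Let $\mathbf C(\mathcal C)$ be the collection of equivalence relations classifiable by some group in the class $\mathcal C$, and let $R$ be the hyperfinite II$_1$ factor. Since $\ell_1$ embeds in $\UU(R)$, we have
\begin{equation}\label{chain}
\mathbf C(\text{abelian})\subseteq \mathbf C(\UU(R))\subseteq \mathbf C(\text{finite type})\subseteq \mathbf C(\text{TSI}).
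\end{equation}
Allison and Panagiotopoulos \cite{AP} showed that $\mathbf C(\text{TSI})$ does not exhaust the orbit equivalence relations of groups with a complete left-invariant metric. They later found a transfinite hierarchy above it \cite{AP2}. Their obstructions cannot distinguish the classes in \eqref{chain}, and Allison \cite{Al} asked whether even the two extremes differ. We consider the following sharper problem.

\begin{problem}\label{prob}
Do groups of finite type classify all orbit equivalence relations of TSI groups? Does $\UU(R)$ classify all orbit equivalence relations of groups of finite type?
\end{problem}

These are the tracial counterparts of Kechris's question, at the level of classification. We have not found them in print in this exact form. They are instances of the program of Lupini and Panagiotopoulos \cite{LP}, which seeks obstructions to classification by a given class of groups. No algebraic identity can settle them, since $\UU(R)$ contains free groups.

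\subsection{Definitions and main results}
Both questions have negative answers.

\begin{theorem}\label{main}
All three inclusions in \eqref{chain} are strict. Each is witnessed by a Borel equivalence relation induced by a free continuous action.
\end{theorem}

The witnesses come from a single construction. A {\bf norm} on a group is a function $|q|=d(q,1)$, where $d$ is a two-sided invariant metric. We write $\overline Q$ for the completion of a normed group $Q$.

Fix a nonprincipal ultrafilter $\cU$ on $\N$. If $H$ is a TSI Polish group with a bounded compatible norm, its {\bf ultrapower} $H^\cU$ is the quotient of $H^\N$ by the sequences with $\lim_\cU|h_n|=0$. It is a complete normed group. A {\bf tracial algebra} is a von Neumann algebra $N$ with a faithful normal tracial state $\tau$. We give $\UU(N)$ the complete norm $\|u-1\|_2=\tau(|u-1|^2)^{1/2}$. If $H\le\UU(N)$ carries this norm, then $H^\cU$ is a closed subgroup of $\UU(N^\cU)$, where $N^\cU$ is the tracial ultrapower.

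\begin{definition}
Let $Q$ be a countable normed group, and give $X_Q:=Q^{\N\times\N\times\N}$ the product of the discrete topologies. Let $G_Q$ be the subgroup of all $g\in X_Q$ such that:
\begin{enumerate}
\item each sequence $g(n,i,\cdot)$ is eventually constant, with final value $g(n,i,\infty)$;
\item each sequence $g(n,\cdot,\infty)$ is eventually constant, with final value $\ell_n(g)$;
\item $\sum_n|\ell_n(g)|<\infty$.
\end{enumerate}
The {\bf limit relation} $E_Q$ is the orbit equivalence relation of the left translation action of $G_Q$ on $X_Q$.
\end{definition}

We will see that $G_Q$ is a TSI Polish group. Any TSI group that classifies $E_Q$ must remember $Q$, in the following sense.

\begin{theorem}\label{transfer}
Let $Q$ be a countable normed group and let $H$ be a TSI Polish group. If there is a Baire-measurable reduction from $E_Q$ to the orbit equivalence relation of a Polish $H$-space, then $H^\cU$ involves $\overline Q$.
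\end{theorem}

To apply this, we need to know which groups $\UU(N)$ can involve. Let $Q_{\rk}$ be the union of the groups $\GL_{2^n}(\mathbb F_2)$ under the embeddings $a\mapsto\mathrm{diag}(a,a)$, with norm $|a|=2^{-n}\rk(a-1)$. Carderi and Thom \cite{CT} showed that $\overline{Q_{\rk}}$ has no nontrivial continuous unitary representation. In the tracial setting we can rule out subquotients as well.

\begin{theorem}\label{rank}
For no tracial algebra $N$ does $\UU(N)$ involve $\overline{Q_{\rk}}$.
\end{theorem}

\begin{theorem}\label{rigid}
Let $M$ be a II$_1$ factor with separable predual and let $N$ be a tracial algebra. If $\UU(N)$ involves $\UU(M\bar\otimes R)$, then $M$ or $M^{\op}$ embeds unitally in $pNp$ for some nonzero projection $p\in N$.
\end{theorem}

Theorem \ref{rigid} is in the spirit of Dye's theorem on isomorphisms of unitary groups \cite{Dye}, and of the classification of their characters by Enomoto and Izumi \cite{EI}. The new difficulty is that the homomorphism goes from a subgroup of $\UU(N)$ onto $\UU(M\bar\otimes R)$, and its kernel is arbitrary.

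The idea behind Theorem \ref{transfer} is taken from \cite{AP}. There, one considers points which lie in the closures of each other's $V$-orbits, for a small neighborhood $V$ of the identity. Orbit continuity carries this relation through a homomorphism, and two-sided invariance in the target allows the resulting estimates to be chained along a path. We chain them along paths which spell words in $Q$. The conclusion is then a homomorphism of groups, where in \cite{AP} it is generic ergodicity. The iterated limits defining $G_Q$ are modeled on the usual examples of Polishable subgroups of higher rank in the sense of Solecki \cite{So}.

\subsection{Structure of the paper}
In Section \ref{S:limits} we study the groups $G_Q$ and derive Theorem \ref{main} from the other three theorems. Theorem \ref{transfer} is proved in Section \ref{S:transfer}. Section \ref{S:comm} contains a commutator estimate and the proof of Theorem \ref{rank}. The same estimate is used in Section \ref{S:finite} to prove Theorem \ref{rigid}. Section \ref{S:app} gives applications, and Section \ref{S:final} describes what remains open.

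\section{Iterated limits and their orbit equivalence relations}\label{S:limits}

Fix a countable normed group $Q$. For $x\in X_Q$, we call $x(n,\cdot,\cdot)$ the $n$-th {\bf layer} of $x$, and $x(n,i,\cdot)$ the $i$-th {\bf row} of that layer. Writing $[\,\cdot\,]$ for truth values in $\{0,1\}$, set
\[\|g\|:=\sum_{n,i}2^{-n-i}[g(n,i,\cdot)\ne1]+\sum_n2^{-n}[g(n,\cdot,\infty)\ne1]+\sum_n|\ell_n(g)|\]
for $g\in G_Q$. Let $D\le G_Q$ consist of those $g$ such that almost all layers are trivial and, in each layer $n$, almost all rows are constantly equal to $\ell_n(g)$. The group $D$ is countable, and it is locally finite if $Q$ is finite.

\begin{lemma}
With this norm, $G_Q$ is a TSI Polish group in which $D$ is dense. Its action on $X_Q$ is free and continuous, and $E_Q$ is Borel.
\end{lemma}

\begin{proof}
Each summand of $\|g\|$ is pulled back from a normed group by a homomorphism, and the rows determine $g$. So $\|\cdot\|$ is a norm.

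Along a Cauchy sequence, each row and each sequence of row limits stabilizes. Hence the pointwise limit satisfies (1) and (2), and each $\ell_n$ stabilizes. Fatou's lemma then gives (3) and convergence in norm.

To approximate $g$ by an element of $D$, make all late layers trivial, and in each remaining layer $n$ replace all late rows by the constant row $\ell_n(g)$. Finally, the inclusion $G_Q\to X_Q$ is a continuous injective homomorphism, which gives the last assertion.
\end{proof}

A norm is of {\bf negative type} if it is conditionally negative definite. By Schoenberg's theorem, this holds for the $\{0,1\}$-valued norm, for the norm of $\ell_1$, and for $\|u-1\|_2$. The following is the standard criterion for finite type; compare \cite{AM}.

\begin{lemma}\label{negtype}
A Polish group $G$ with a compatible norm of negative type is of finite type. If $G$ also has a dense subgroup which is abelian or locally finite, then it embeds in $\UU(R)$.
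\end{lemma}

\begin{proof}
The function $e^{-\|g\|}$ is positive definite and conjugation invariant. The GNS construction gives a homomorphism $g\mapsto u_g$ whose image generates a tracial algebra with separable predual, with $\|u_g-1\|_2^2=2-2e^{-\|g\|}$. This is a topological embedding. Every such algebra embeds in a II$_1$ factor with separable predual, preserving the trace. Under the additional assumption the algebra is hyperfinite, so it embeds in $R$.
\end{proof}

Applied to $\ell_1$, the lemma justifies the first inclusion in \eqref{chain}. Note also that if the norm of $Q$ is of negative type, then so is the norm of $G_Q$.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The third inclusion.} The relation $E_{Q_{\rk}}$ is induced by a TSI group. If some closed $H\le\UU(N)$ classified it, then $\UU(N^\cU)$ would involve $\overline{Q_{\rk}}$ by Theorem \ref{transfer}. This contradicts Theorem \ref{rank}.

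\emph{The second inclusion.} By the negative solution of the Connes embedding problem \cite{MIP}, some II$_1$ factor $M$ with separable predual does not embed in $R^\cU$. Let $Q$ be a countable dense subgroup of $\UU(M\bar\otimes R)$. By Lemma \ref{negtype}, $G_Q$ is of finite type. If $\UU(R)$ classified $E_Q$, then Theorems \ref{transfer} and \ref{rigid} would embed $M$ or $M^{\op}$ in a corner of $R^\cU$. But the nonzero corners of $R^\cU$, and their opposites, are isomorphic to $R^\cU$.

\emph{The first inclusion.} Let $Q$ be a finite nonabelian group with the $\{0,1\}$-valued norm. Then $G_Q$ embeds in $\UU(R)$ by Lemma \ref{negtype}. An ultrapower of an abelian group is abelian, so it cannot involve $Q$. By Theorem \ref{transfer}, no abelian group classifies $E_Q$.
\end{proof}

\section{Definable classification induces homomorphisms of groups}\label{S:transfer}

Throughout this section, $X=X_Q$ and $G=G_Q$. We fix a TSI Polish group $H$ with a bounded compatible norm, a Polish $H$-space $Y$, and a Baire-measurable reduction $f\colon X\to Y$. For $y,y'\in Y$ let
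\[\rho(y,y'):=\inf\{|h| : hy=y'\}\in[0,\infty].\]
This function is symmetric and satisfies the triangle inequality. Since the norm is conjugation invariant, we also have
\begin{equation}\label{inv}
\rho(hy,hy')=\rho(y,y')\quad\text{for all }h\in H.
\end{equation}

We use Hjorth's orbit continuity lemma, in the form given in \cite{LP}; see also \cite[Section 3]{AP}.

\begin{lemma}\label{oc}
There is a dense $G_\delta$ set $C_0\subseteq X$ on which $f$ is continuous, with the following property. For all $x\in C_0$ and $\eps>0$ there are open sets $U\ni x$ and $V\ni1_G$ such that, for each $x'\in U\cap C_0$, we have $\rho(f(x'),f(gx'))<\eps$ for comeager many $g\in V$.
\end{lemma}

Fix a countable basis for the topology of $H$.

\begin{lemma}\label{C}
There is a $D$-invariant dense $G_\delta$ set $C\subseteq C_0$ such that:
\begin{enumerate}
\item for all $x\in C$ and $\eps>0$ there are open sets $U\ni x$ and $V\ni 1_G$ such that $\rho(f(x'),f(gx'))<\eps$ whenever $g\in V$ and $x',gx'\in U\cap C$;
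\item for each $d\in D$ and each basic open $O\subseteq H$, the set
\[B(d,O):=\{x\in C: f(dx)\in Of(x)\}\]
is relatively open in $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (1) holds for any $C\subseteq C_0$. Indeed, take $U,V$ from Lemma \ref{oc} for $\eps/2$, and let $g,x'$ be as in (1). For comeager many $g'$ in the nonempty open set $V\cap Vg$, the point $f(g'x')$ is within $\rho$-distance $\eps/2$ of both $f(x')$ and $f(gx')$.

For (2), the corresponding subsets of $\bigcap_{d\in D}dC_0$ are analytic. So each of them agrees with an open set off a meager set. Choose a $D$-invariant dense $G_\delta$ set $C\subseteq C_0$ which avoids these countably many meager sets.
\end{proof}

Let $T_{n,m}\le X$ be the group of elements which are trivial outside the rows $i\ge m$ of layer $n$. Let $W_{n,m}\le D$ be its dense normal subgroup of finitely supported elements. For $q\in Q$, let $\gamma^{n,m}_q\in T_{n,m}\cap D$ be constantly equal to $q$ on all those rows. Then $q\mapsto\gamma_q^{n,m}$ is a homomorphism, and
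\begin{equation}\label{sizes}
\ell_n(\gamma_q^{n,m})=q,\qquad \|\gamma_q^{n,m}\|\le 3\cdot2^{-n}+|q|,\qquad \|w\|\le2^{1-m}\ \text{ for }w\in W_{n,m}.
\end{equation}
Thus any two points of a coset $T_{n,m}x$ lie in the closures of each other's $W_{n,m}$-orbits, although $W_{n,m}$ is small. This lets a single element of $H$ approximately implement $\gamma_q^{n,m}$ on the whole coset.

Let $\mathbb F$ be the free group on the symbols $\bar q$, for $q\in Q$, and let $\mathrm{ev}\colon\mathbb F\to Q$ be the evaluation map.

\begin{lemma}\label{words}
Let $x\in C$, $n\in\N$ and $\eta>0$. There is $m$ with the following property. If $\varphi\colon\mathbb F\to H$ is a homomorphism with $\varphi(\bar q)f(x)=f(\gamma^{n,m}_qx)$ for all $q\in Q$, then every word $v\in\mathbb F$ of length $s$ satisfies
\[\rho\big(f(\gamma^{n,m}_{\mathrm{ev}(v)}x),\,\varphi(v)f(x)\big)\le s\eta.\]
\end{lemma}

\begin{proof}
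Take $U,V$ from Lemma \ref{C}(1) for $x$ and $\eta/3$. Choose $m$ so that $T_{n,m}x\subseteq U$ and $W_{n,m}\subseteq V$, and drop the indices $n,m$. Fix $q\in Q$ and let $h=\varphi(\bar q)$. We claim that
\begin{equation}\label{step}
\rho(f(\gamma_qx'),hf(x'))<\eta\quad\text{for all }x'\in C\cap Tx.
\end{equation}

Let $O\ni h$ be a basic open set of diameter less than $\eta/3$. Then $x$ lies in $B(\gamma_q,O)$, which is relatively open in $C$. The set $Wx'$ is contained in $C$ and is dense in $Tx$. So there is $w\in W$ with $wx'\in B(\gamma_q,O)$. Consider the four points
\[f(\gamma_qx'),\qquad f(\gamma_qwx'),\qquad hf(wx'),\qquad hf(x').\]
Consecutive ones are at $\rho$-distance less than $\eta/3$. For the first pair this holds because $\gamma_qw\gamma_q^{-1}\in W\subseteq V$. For the second it is the choice of $w$. For the third it follows from $w\in V$ and \eqref{inv}. This proves \eqref{step}.

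Applying \eqref{step} to $\gamma_q^{-1}x'$ and using \eqref{inv} gives the same estimate for $\gamma_q^{-1}$ and $h^{-1}$. Since $C\cap Tx$ is invariant under every $\gamma_q$, the lemma follows from \eqref{inv} by induction on $s$.
\end{proof}

So far we have used only that $f$ preserves equivalence. The next lemma uses that it also reflects equivalence.

\begin{lemma}\label{reverse}
There is $x\in C$ such that for every $r>0$ there are $\eps>0$ and $n_0$ with
\[\rho(f(\gamma^{n,m}_qx),f(x))<\eps\implies|q|\le r\qquad(n\ge n_0,\ m\in\N,\ q\in Q).\]
\end{lemma}

\begin{proof}
Let $Z_r$ be the set of $x\in C$ for which no such $\eps,n_0$ exist. By Lemma \ref{C}(2), it is a $G_\delta$ set. It suffices to show that $Z_r$ is meager for each rational $r>0$.

Suppose instead that $Z_r$ is dense in a nonempty basic open set $U$, which depends only on the layers below some $n_*$. Intersect the translates of $Z_r\cap U$ by the elements of $D$ which are trivial on those layers. We obtain a nonempty set $Z\subseteq Z_r$ which is invariant under these elements, and $Z=\bigcap_kU_k$ for some open sets $U_k$.

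Start with any $x_0\in Z$. Given $x_k\in Z$, use the definition of $Z_r$ to choose $x_{k+1}=\gamma^{n_k,m_k}_{q_k}x_k\in Z$ with
\[|q_k|>r,\qquad \rho(f(x_{k+1}),f(x_k))<2^{-k}.\]
Here we take $n_k\geq n_*$ larger than all its predecessors, and so large that $U_k$ contains every point which agrees with $x_k$ on the layers below $n_k$. Then $x_k$ converges to some $x_\infty\in Z\subseteq C$.

Write $f(x_{k+1})=h_kf(x_k)$ with $|h_k|<2^{-k}$. The products $h_k\cdots h_0$ converge to some $h\in H$. By continuity of $f$ on $C$, we get $f(x_\infty)=hf(x_0)$. On the other hand, $\ell_{n_k}(x_\infty x_0^{-1})=q_k$ for all $k$, so $x_\infty x_0^{-1}\notin G$. This contradicts that $f$ is a reduction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
Fix $x$ as in Lemma \ref{reverse}. For each $n\geq1$, let $m_n$ be given by Lemma \ref{words} with $\eta=1/n$. Choose a homomorphism $\varphi_n\colon\mathbb F\to H$ so that, for every $q\in Q$,
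\[\varphi_n(\bar q)f(x)=f(\gamma_q^{n,m_n}x),\qquad|\varphi_n(\bar q)|\le\rho(f(\gamma_q^{n,m_n}x),f(x))+1/n.\]
Together these define a homomorphism $\varphi\colon\mathbb F\to H^\cU$. It has two properties.
\begin{enumerate}
\item[(a)] For every $\eps>0$ there is $\delta>0$ such that $|q|<\delta$ implies $|\varphi(\bar q)|\le\eps$.
\item[(b)] For every $r>0$ there is $\eps>0$ such that $|\varphi(v)|<\eps$ implies $|\mathrm{ev}(v)|\le r$.
\end{enumerate}
For (a), take $U,V$ from Lemma \ref{C}(1). By \eqref{sizes}, there is $\delta>0$ such that $\gamma_q^{n,m_n}\in V$ and $\gamma_q^{n,m_n}x\in U$ whenever $|q|<\delta$ and $n$ is large.

For (b), take $\eps$ from Lemma \ref{reverse}. If $v$ has length $s$ and $|\varphi(v)|<\eps$, then for $\cU$-many $n$ we have
\[\rho\big(f(\gamma^{n,m_n}_{\mathrm{ev}(v)}x),f(x)\big)\le s/n+|\varphi_n(v)|<\eps.\]
Hence $|\mathrm{ev}(v)|\le r$.

By (b), the rule $\varphi(v)\mapsto\mathrm{ev}(v)$ is a well-defined continuous homomorphism. It extends to $\pi\colon\Lambda\to\overline Q$, where $\Lambda$ is the closure of $\varphi(\mathbb F)$, a Polish group. Every element of $\overline Q$ is a convergent product $q_0q_1q_2\cdots$ with $q_k\in Q$, where $|q_k|$ decreases as fast as we wish for $k\ge1$. By (a), we can arrange that $\varphi(\bar q_0)\varphi(\bar q_1)\cdots$ converges as well. So $\pi$ is onto.
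\end{proof}

\section{Shrinking commutators}\label{S:comm}

In the operator norm, the commutator $[a,b]=aba^{-1}b^{-1}$ of two small unitaries is quadratically small. This is the classical observation behind the theorems of Jordan and Zassenhaus, and it fails for $\|\cdot\|_2$. We show that it can be restored, off a small central projection, by averaging over conjugates. Related trace-norm estimates appear in the study of discrete subgroups of unitary groups; see \cite{AT}.

\begin{definition}
A {\bf chain} in a finite group $\Sigma$ is a sequence $\Delta_0,\dots,\Delta_k$ of nonempty subsets with the following property: if $j<k$ and $a,b\in\Delta_j$, then $[a,gbg^{-1}]\in\Delta_{j+1}$ for at least $|\Sigma|/60$ elements $g\in\Sigma$.
\end{definition}

\begin{proposition}\label{shrink}
Let $N$ be a tracial algebra, let $\Lambda\le\UU(N)$, and let $\pi\colon\Lambda\to\Sigma$ be a homomorphism onto a finite group. For every $\lambda_0\in\Lambda$ there is a central projection $c$ of $\Lambda''$ such that:
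\begin{enumerate}
\item $\tau(1-c)\le480\,\|\lambda_0-1\|_2^2$;
\item for every chain $\Delta_0,\dots,\Delta_k$ with $\pi(\lambda_0)\in\Delta_0$, there is $\lambda\in\pi^{-1}(\Delta_k)$ with $\|(\lambda-1)c\|_2^2\le2^{-2^k}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Z$ be the center of $\Lambda''$. For $\lambda\in\Lambda$, let $z(\lambda)\in Z_+$ be the trace-preserving conditional expectation of $|\lambda-1|^2$ onto $Z$. Given a chain and $a\in Z_+$, put
\[m_j(a):=\inf\{\tau(z(\lambda)a):\pi(\lambda)\in\Delta_j\}.\]

\begin{claim}
If $j<k$ and $\lambda,\mu\in\pi^{-1}(\Delta_j)$, then $m_{j+1}(a)\le240\,\tau(z(\lambda)z(\mu)a)$.
\end{claim}

\begin{proof}[Proof of Claim]
The element of least $2$-norm in the closed convex hull of $\{g|\mu-1|^2g^{-1}:g\in\Lambda\}$ is invariant under conjugation by $\Lambda$. So it is central, and hence equals $z(\mu)$. Given $\eta>0$, there is therefore a finitely supported probability measure $\nu$ on $\Lambda$ with
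\[\Big\|\int g|\mu-1|^2g^{-1}\,d\nu(g)-z(\mu)\Big\|_2<\eta.\]
Averaging the left translates of $\nu$ over a transversal for $\ker\pi$ preserves this inequality. So we may assume that $\pi_*\nu$ is uniform on $\Sigma$.

Let $x=\lambda-1$ and $y=g\mu g^{-1}-1$. Then $[\lambda,g\mu g^{-1}]-1$ is $xy-yx$ times a unitary of $\Lambda''$. Since $x,y$ are normal and $a$ is central,
\[\tau\big(z([\lambda,g\mu g^{-1}])a\big)=\|(xy-yx)a^{1/2}\|_2^2\le4\,\tau(|x|^2|y|^2a).\]
The $\nu$-average of the right-hand side is at most $4\tau(z(\lambda)z(\mu)a)+16\|a\|\eta$. The commutator lies in $\pi^{-1}(\Delta_{j+1})$ with $\nu$-probability at least $1/60$. So for one such $g$, the left-hand side is at most $60$ times this bound. Now let $\eta\to0$.
\end{proof}

Set $b=240\,z(\lambda_0)$. We show by induction on $j$ that
\[240\,m_j(a)\le\tau(b^{2^j}a)\quad\text{for all }a\in Z_+.\]
This is clear for $j=0$. Taking the infimum over $\mu$ in the claim and using the inductive hypothesis, we get
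\[m_{j+1}(a)\le240\,m_j(z(\lambda)a)\le\tau(b^{2^j}z(\lambda)a).\]
Taking next the infimum over $\lambda$, and using the hypothesis again, we get
\[m_{j+1}(a)\le m_j(b^{2^j}a)\le\tau(b^{2^{j+1}}a)/240.\]

Let $c$ be the spectral projection $1_{[0,1/2]}(b)$. Then $\tau(1-c)\le2\tau(b)$, which is (1). Also $m_k(c)\le2^{-2^k}/240$, which gives (2).
\end{proof}

In the rank metric, by contrast, a typical commutator is about twice as large as its entries.

\begin{lemma}\label{rankchain}
Let $n=2^{k+5}$. The sets
\[\Delta_j:=\{a\in\GL_n(\mathbb F_2):20\cdot2^j+12\le\rk(a-1)\le32\cdot2^j\},\qquad 0\le j\le k,\]
form a chain in $\GL_n(\mathbb F_2)$. In $Q_{\rk}$, the elements of $\Delta_0$ have norm $2^{-k}$, and those of $\Delta_k$ have norm greater than $1/2$.
\end{lemma}

\begin{proof}
Let $g$ be uniformly random. If $V,V'\le\mathbb F_2^n$ satisfy $\dim V+\dim V'\le n$, then the expected size of $V\cap gV'$ is
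\[1+\frac{(|V|-1)(|V'|-1)}{2^n-1}\le2.\]
So $\dim(V\cap gV')\le3$ with probability at least $7/8$.

Let $j<k$ and $a,b\in\Delta_j$. Put $x=a-1$, $y=g(b-1)g^{-1}$ and $t=\min(\rk\,x,\rk\,y)$. Note that $\rk\,x+\rk\,y\le n$. Fix $t$-dimensional subspaces $V_a\le\mathrm{im}(a-1)$ and $V_b\le\mathrm{im}(b-1)$. With probability at least $1/2$, the following four intersections all have dimension at most $3$:
\begin{itemize}
\item $\ker x\cap gV_b$ and $V_a\cap\ker y$;
\item the intersection of the column spaces of $x$ and $y$;
\item the intersection of their row spaces.
\end{itemize}
In that case $xy$ and $yx$ have rank at least $t-3$.

For any matrices $A,B$, the Frobenius rank inequality applied to $A-B=(I\ I)\,\mathrm{diag}(A,-B)\binom{I}{I}$ gives
\[\rk(A-B)\ge\rk A+\rk B-\dim(\mathrm{col}A\cap\mathrm{col}B)-\dim(\mathrm{row}A\cap\mathrm{row}B).\]
Hence $\rk(xy-yx)\ge2t-12\ge20\cdot2^{j+1}+12$. Also $\rk(xy-yx)\le2t\le32\cdot2^{j+1}$. Since $\rk([a,gbg^{-1}]-1)=\rk(xy-yx)$, the sets form a chain. The statement about norms is immediate.
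\end{proof}

\begin{proof}[Proof of Theorem \ref{rank}]
Suppose that $\Lambda\le\UU(N)$ and that $\pi\colon\Lambda\to\overline{Q_{\rk}}$ is a continuous open surjective homomorphism. Choose $\eps>0$ so that $\|\lambda-1\|_2^2\le\eps$ implies $|\pi(\lambda)|\le1/2$.

Take $k$ large and consider the chain from Lemma \ref{rankchain}. We may assume that $2^{-2^k}\le\eps/2$. Since $\pi$ is open, we may also assume that some $\lambda_0\in\pi^{-1}(\Delta_0)$ has $\|\lambda_0-1\|_2^2\le\eps/4000$. Apply Proposition \ref{shrink} to $\pi^{-1}(\GL_n(\mathbb F_2))$. We obtain $c$ and $\lambda$ with $|\pi(\lambda)|>1/2$ and
\[\|\lambda-1\|_2^2\le\|(\lambda-1)c\|_2^2+4\tau(1-c)\le\eps/2+1920\,\eps/4000<\eps.\]
This contradicts the choice of $\eps$.
\end{proof}

\section{Quotients of groups of finite type}\label{S:finite}

Let $N$ be a tracial algebra, let $\Lambda\le\UU(N)$, and let $\pi\colon\Lambda\to L$ be a surjective homomorphism. Although $L$ need not be represented in $N$, its perfect subgroups turn out to have well-behaved supports there.

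Let $B=(\ker\pi)'\cap N$. Conjugation by $\Lambda$ preserves $B$, and this action factors through $L$. For a projection $p\in B$ put
\[L_p:=\Big\{q\in L:\inf_{\pi(\lambda)=q}\|(\lambda-1)p\|_2=0\Big\}.\]
This is a subgroup of $L$, and it shrinks as $p$ grows. It fixes $p$, because $\|\lambda p\lambda^*-p\|_2\le2\|(\lambda-1)p\|_2$. For $\Sigma\le L$, we call $p$ {\bf $\Sigma$-null} if $\Sigma\le L_p$, and we write $N_\Sigma:=\pi^{-1}(\Sigma)''$. The center of $N_\Sigma$ is contained in $B$.

\begin{lemma}
If $\Sigma\le L$ is perfect, then there is a largest $\Sigma$-null projection, and it lies in the center of $N_\Sigma$.
\end{lemma}

\begin{proof}
The join of an increasing net of $\Sigma$-null projections is $\Sigma$-null, since the net converges in $\|\cdot\|_2$.

Let $p$ be $\Sigma$-null. It commutes with $N_\Sigma$, so its conditional expectation $a$ onto $N_\Sigma$ is central. For $\lambda\in\pi^{-1}(\Sigma)$ we have
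\[\|(\lambda-1)p\|_2^2=\tau(|\lambda-1|^2a).\]
It follows that each $1_{[1/k,1]}(a)\le ka$ is $\Sigma$-null. Hence so is the support of $a$, which is a central projection dominating $p$.

It remains to show that the join of two central $\Sigma$-null projections $c,c'$ is $\Sigma$-null. For $\lambda,\mu\in\pi^{-1}(\Sigma)$, centrality gives
\[\|([\lambda,\mu]-1)(c\vee c')\|_2\le2\|(\lambda-1)c\|_2+2\|(\mu-1)c'\|_2.\]
So $L_{c\vee c'}$ contains all commutators of elements of $\Sigma$, and these generate $\Sigma$.
\end{proof}

The {\bf support} $P(\Sigma)$ of a perfect subgroup $\Sigma$ is the complement of the largest $\Sigma$-null projection.

\begin{lemma}\label{supp}
Let $\Sigma,\Sigma',\Sigma_i$ be perfect subgroups of $L$.
\begin{enumerate}
\item $\lambda P(\Sigma)\lambda^*=P(\pi(\lambda)\Sigma\pi(\lambda)^{-1})$ for all $\lambda\in\Lambda$.
\item $P(\langle\bigcup_i\Sigma_i\rangle)=\bigvee_iP(\Sigma_i)$. In particular, $P$ is monotone.
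\item If $\Sigma'$ normalizes $\Sigma$, then $P(\Sigma)$ and $P(\Sigma')$ commute.
\item If $\Sigma\cong A_5$ and $\pi(\lambda_0)\in\Sigma\setminus\{1\}$, then $\tau(P(\Sigma))\le480\|\lambda_0-1\|_2^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is immediate, and (2) holds because each $L_p$ is a group. For (3), item (1) shows that $P(\Sigma)$ commutes with $N_{\Sigma'}$, which contains $P(\Sigma')$.

For (4), note that $A_5$ is simple, nonabelian and of order $60$. So the constant sequence $\Delta_j=\Sigma\setminus\{1\}$ is a chain of any length. Let $c$ be given by Proposition \ref{shrink} for $\pi^{-1}(\Sigma)$ and $\lambda_0$. As $\Sigma$ is finite, $L_c\cap\Sigma$ is nontrivial. It is normal in $\Sigma$, because $c$ is central in $N_\Sigma$. So $c$ is $\Sigma$-null, and $P(\Sigma)\le1-c$.
\end{proof}

We can now prove Theorem \ref{rigid}. The supports of suitable subgroups will define finite random subsets of the Cantor set, indexed by the projections of $M$. Isolating a single point of these sets produces the embedding.

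\begin{proof}[Proof of Theorem \ref{rigid}]
Since $R\cong\mathbb M_3\otimes R$, we may assume that $\pi\colon\Lambda\to L$ is a continuous open surjective homomorphism onto $L=\UU(\mathbb M_3\otimes M\bar\otimes R)$.

Write $R$ as the weak closure of $\bigcup_n\mathbb M_{2^n}$, and identify the diagonal projections with the clopen subsets of $2^\N$. An {\bf $n$-cell} is a clopen set obtained by fixing the first $n$ digits. A permutation $\sigma$ of the $n$-cells acts on $2^\N$ by changing these digits, and this action is implemented by a permutation matrix $u_\sigma\in R$. Let $\iota\colon A_5\to\UU(3)$ be the icosahedral representation. It sends involutions to matrices with eigenvalues $1,-1,-1$.

For a projection $e\in M$ and a locally constant $g\colon2^\N\to A_5$, let
\[\theta_e(g):=\sum_{s\in A_5}\iota(s)\otimes e\otimes1_{g^{-1}(s)}+1\otimes(1-e)\otimes1\ \in L.\]
For clopen $F\subseteq2^\N$, let $\Sigma(e,F)$ be the perfect group of all $\theta_e(g)$ with $g$ trivial off $F$. Put $P(e,F):=P(\Sigma(e,F))$.

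If $e\le e'$ or $e\perp e'$, then $\Sigma(e',F')$ normalizes $\Sigma(e,F)$, so the two supports commute. Consider any finite family of projections of $M$ which are pairwise comparable or orthogonal. The corresponding supports generate an abelian algebra, which we regard as $L^\infty$ of a probability space, with probability $\mathbb P$ given by $\tau$. By Lemma \ref{supp}(2),
\[P(e,F\cup F')=P(e,F)\vee P(e,F').\]
Hence there are random closed sets $S(e)\subseteq2^\N$ such that $P(e,F)$ is the event $S(e)\cap F\ne\emptyset$.

Suppose that $e\perp e'$. Conjugation by $1\otimes(e\otimes u_\sigma+(1-e)\otimes1)$ carries $\Sigma(e,F)$ to $\Sigma(e,\sigma F)$ and fixes $\Sigma(e',F')$. By Lemma \ref{supp}(1),
\begin{equation}\label{exch}
(\sigma S(e),S(e'))\ \text{ has the same law as }\ (S(e),S(e')).
\end{equation}

\begin{claim}\label{finite}
Each $S(e)$ is almost surely finite.
\end{claim}

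\begin{proof}[Proof of Claim]
Assume $e\neq0$, and let $F_l$ be an $l$-cell. We first show that $\tau(P(e,F_l))\to0$ as $l\to\infty$.

Let $\eps>0$. Since $\pi$ is open, for all large $l$ the following holds: every unitary in $L$ which equals $1$ off a projection of trace at most $2^{-l}$ has a lift $\lambda$ with $\|\lambda-1\|_2^2<\eps$. Fix such an $l$ and let $n\geq l$.

For each $n$-cell $F\subseteq F_l$, let $\Sigma_F\cong A_5$ consist of those $\theta_e(g)$ with $g$ constant on $F$ and trivial off $F$. Choose permutations $\sigma_1,\sigma_2$ of order at most two which generate a transitive group on the $n$-cells inside $F_l$ and fix all other $n$-cells. Two reflections of a cycle will do. Write
\[v_j:=1\otimes1\otimes u_{\sigma_j}=1-2r_j,\]
where $r_j$ is a projection of trace at most $2^{-l-1}$.

If $r_j=0$, let $\Gamma_j$ be the trivial group. Otherwise, split $r_j$ into two equivalent projections, and choose a third one equivalent to them and orthogonal to $r_j$. This gives a copy of $\mathbb M_3$ in a corner of trace at most $2^{-l}$. Using $\iota$, we find a copy $\Gamma_j\le L$ of $A_5$ which contains $v_j$ and is trivial off that corner.

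The group generated by $\Gamma_1$, $\Gamma_2$ and one $\Sigma_F$ contains all the groups $\Sigma_F$. By Lemma \ref{supp}(2) and (4), the group they generate has support of trace at most $3\cdot480\,\eps$. These groups increase with $n$, and their union is $\Sigma(e,F_l)$. So $\tau(P(e,F_l))\le1440\,\eps$, as required.

Now suppose that a set meets at least $2^l$ of the $n$-cells. Its image under a uniformly random permutation of the $n$-cells misses $F_l$ with probability at most $(1-2^{-l})^{2^l}<1/2$. Using \eqref{exch} and letting $n\to\infty$, we get
\[\mathbb P(|S(e)|\ge2^l)\le2\tau(P(e,F_l)).\]
The right-hand side tends to $0$.
\end{proof}

\begin{claim}\label{add}
If $e\perp e'$, then almost surely $S(e+e')$ is the disjoint union of $S(e)$ and $S(e')$.
\end{claim}

\begin{proof}[Proof of Claim]
By \eqref{exch}, the probability that $S(e)$ and $S(e')$ meet a common $n$-cell is at most the expectation of $\min(1,2^{-n}|S(e)|\,|S(e')|)$. This tends to $0$ by Claim \ref{finite}. So the two sets are almost surely disjoint.

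Since $\theta_{e+e'}(g)=\theta_e(g)\theta_{e'}(g)$, each of the groups $\Sigma(e,F)$, $\Sigma(e',F)$ and $\Sigma(e+e',F)$ lies in the group generated by the other two. By Lemma \ref{supp}(2), each of the sets $S(e)$, $S(e')$ and $S(e+e')$ is almost surely contained in the union of the other two. Together with disjointness, this proves the claim.
\end{proof}

By continuity of $\pi$, only the identity of $L$ has lifts arbitrarily close to $1$. So $P(1,2^\N)\ne0$, and $S(1)$ is finite and nonempty with positive probability. Hence there is a cell $F_0$ for which the event
\[p:=\{\,|S(1)\cap F_0|=1\,\}\]
is a nonzero projection of $N$. It belongs to the algebra generated by the projections $P(1,F)$, so it commutes with every $P(e,F)$. Define
\[\Phi(e):=P(e,F_0)\,p.\]
Then $\Phi(e)$ is a projection and $\Phi(1)=p$. If $e\perp e'$, then Claim \ref{add}, applied twice, gives $S(e)\sqcup S(e')=S(e+e')\subseteq S(1)$. On the event $p$, the set $S(1)$ has exactly one point in $F_0$. Therefore
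\[\Phi(e+e')=\Phi(e)+\Phi(e').\]

We now use the Mackey--Gleason theorem of Bunce and Wright \cite{BW}. It states that, for a von Neumann algebra without type I$_2$ summand, every bounded orthogonally additive map from its projections to a Banach space extends to a bounded linear map. So $\Phi$ extends to a unital bounded linear map $M\to pNp$.

This map sends orthogonal projections to orthogonal projections. Hence $\Phi(a)$ is self-adjoint and $\Phi(a^2)=\Phi(a)^2$ for self-adjoint $a$ with finite spectrum, and so for all self-adjoint $a$. Thus $\Phi$ is a Jordan $*$-homomorphism. By St\o rmer's theorem \cite{St}, a central projection of $\Phi(M)''$ splits $\Phi$ into a $*$-homomorphism and a $*$-antihomomorphism. One of them is nonzero, and it is a unital $*$-homomorphism from $M$ or $M^{\op}$ into a nonzero corner of $N$. Since a II$_1$ factor has a unique tracial state, this map preserves the normalized trace. It is therefore a normal embedding.
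\end{proof}

\section{Applications}\label{S:app}

By Theorems \ref{transfer} and \ref{rank}, the Borel relation $E_{Q_{\rk}}$ reduces to none of the problems (1)--(3) from the introduction. The same relation also escapes unitary conjugacy in $C^*$-algebras.

\begin{corollary}
Let $A$ be a separable unital $C^*$-algebra, and give $\UU(A)$ the norm topology. Then $E_{Q_{\rk}}$ is not classifiable by $\UU(A)$.
\end{corollary}

\begin{proof}
Otherwise, Theorem \ref{transfer} gives a continuous open homomorphism $\pi$ from a group $\Lambda$ of unitaries in the norm ultrapower of $A$ onto $\overline{Q_{\rk}}$. Choose $0<\eps\le1/2$ so that $\|\lambda-1\|\le\eps$ implies $|\pi(\lambda)|\le1/2$.

For large $k$, some element of the set $\Delta_0$ from Lemma \ref{rankchain} has a lift $\lambda_0$ with $\|\lambda_0-1\|\le\eps$. Recursively choose $g_j\in\Lambda$ so that $\lambda_{j+1}=[\lambda_j,g_j\lambda_jg_j^{-1}]$ lies in $\pi^{-1}(\Delta_{j+1})$. Then $\|\lambda_{j+1}-1\|\le2\|\lambda_j-1\|^2\le\eps$ at every step. But $|\pi(\lambda_k)|>1/2$, a contradiction.
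\end{proof}

Ozawa \cite{Oz} proved that no II$_1$ factor with separable predual contains every countable group in its unitary group. In particular, no group of finite type contains all the others. Theorem \ref{rigid} extends this from subgroups to subquotients.

\begin{corollary}
No group of finite type involves all groups of finite type.
\end{corollary}

\begin{proof}
Suppose that $\UU(N)$ involves them all, where $N$ is a II$_1$ factor with separable predual. Any countable group $\Gamma$ embeds in $\UU(M)$ for some II$_1$ factor $M$ with separable predual. By Theorem \ref{rigid}, $M$ or $M^{\op}$ embeds in a corner of $N$. Since $\Gamma\cong\Gamma^{\op}$, it follows that $\Gamma$ embeds in $\UU(N)$. This contradicts Ozawa's theorem.
\end{proof}

\section{The space between $\UU(R)$ and finite type}\label{S:final}

Theorem \ref{rigid} distinguishes more groups than Theorem \ref{transfer} can exploit. For example, if $M$ is a free group factor, then $\UU(R)$ does not involve $\UU(M\bar\otimes R)$, because $M$ is not hyperfinite. However, $M$ embeds in $R^\cU$, and Theorem \ref{transfer} sees only the ultrapower. We do not know whether the passage to the ultrapower is necessary.

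\begin{problem}
Let $M$ be a II$_1$ factor with separable predual which embeds in $R^\cU$. Is every orbit equivalence relation of $\UU(M)$ classifiable by $\UU(R)$?
\end{problem}

By the proof of Theorem \ref{main}, a positive answer would show that $\UU(R)$ classifies all actions of $\UU(M\bar\otimes R)$ exactly when $M$ is Connes embeddable.

\end{document}
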